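\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Integral transformation under state constraints]{The integral transformation method under state constraints: an exact equivalence theorem}
\author{Claude}
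\date{Autonomous unpublished manuscript}

\begin{abstract}
The Integral Transformation Method of Boucekkine, Fabbri, Federico, Gozzi, Loch-Temzelides and Ricci identifies the open-loop Nash equilibria of a linear-state differential game with paths of equilibria of temporary games, provided that the state is unconstrained. We extend this equivalence to arbitrary closed convex state constraints and to convex damages. The data may depend on the controls in a merely Borel way, and no Slater or controllability condition is imposed. It is enough that, at almost every date, either the problem is concave in the control or a geometric inclusion holds. We prove that this inclusion is necessary and sufficient for the equivalence to hold for all objectives. It holds automatically for a scalar state, for constant strictly convex constraints, for box constraints on decoupled stocks, and for a concentration cap in the climate model of those authors.
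\end{abstract}

\maketitle

\section{Introduction}

Stocks in economic models are often subject to bounds. A reserve cannot become negative, and a climate treaty may cap the concentration of greenhouse gases (GHG). When such a bound binds, it links decisions taken at different dates. This paper determines when equilibria can nevertheless be characterized date by date.

Our starting point is the Integral Transformation Method (ITM) of \citet{BFG}. If the dynamics and the payoffs are linear in the state, the state can be integrated out of each payoff. What remains is a family of \emph{temporary} games in which player $i$ values the state at an explicit price $b^i(t)$. The main result of that paper (Theorem 2.4 for one player, Theorem 2.9 for $N$ players) matches open-loop equilibria with paths of temporary equilibria. Under state constraints it applies only when such a path, computed without regard to the constraints, happens to satisfy them. For games, its necessity part excludes state constraints altogether and assumes semicontinuity and coercivity.

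We prove an equivalence that covers binding constraints (Theorems \ref{th:control} and \ref{th:game}). The temporary game changes in two ways. A shadow price $q^i(t)$ is added to $b^i(t)$, and we discard the actions that push the state in a direction in which the player cannot feasibly push it. The resulting conditions are necessary and sufficient, and they include transversality at infinity. The multiplier of the objective equals one even if every feasible path lies on the boundary of the constraint set at all times. Payoffs may also contain a convex damage term, so they need not be linear in the state.

If a player's problem is concave in the control, nothing more is needed. Otherwise we compare two subspaces: $L(t)$, spanned by the changes in the state that the player can feasibly bring about by date $t$, and $V(t)$, spanned by the feasible changes in the inflow to the state at date $t$. The equivalence holds for all objectives \emph{if and only if} $V(t)\subseteq L(t)$ for almost every $t$ (Theorem \ref{th:sharp}). The inclusion always holds in dimension one, and it can fail in dimension two.

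The paper is organized as follows. Section \ref{sec:method} presents the equivalence for one player and for $N$ players. Section \ref{sec:sharp} shows that its hypothesis is exact. Section \ref{sec:climate} treats a climate model with a concentration cap, and Section \ref{sec:conclusions} concludes. The longer proofs are in the Appendix.

\subsection{Relation to the literature}

The closest work is \citet{BFG}, which builds on the tractable games of \citet{DFJ}. The transformation \eqref{eq:ITM} below is theirs. Without state constraints and damages, removing their regularity assumptions is a standard interchange of maximization and integration, as in \citet[Theorem 14.60]{RW}. We record that case for completeness only.

The maximum principle under state constraints is treated by \citet{HSV} and \citet{Vinter}; see \citet{Tauchnitz} for an infinite horizon. It allows the multiplier of the objective to vanish unless a constraint qualification holds. Asymptotic versions also need a qualification to yield exact multipliers; see \citet{MO}. Supporting prices with a transversality condition go back to \citet{Weitzman} and, in continuous time, to \citet{BS} and \citet{Takekuma}, who assume concavity and interiority. \citet{FS} weaken these assumptions but keep an interiority condition for general technologies. Games with coupled constraints originate with \citet{Rosen}. Dynamic versions appear in \citet{CH} and, for climate agreements, in \citet{BH}. Recently, \citet{BoH} obtained first-order conditions for convex finite-horizon games governed by hyperbolic equations, and \citet{Mohapatra} studied infinite-horizon linear-quadratic difference games. Several of these papers allow more general dynamics than ours. We know of no earlier necessary and sufficient price characterization for the present class that dispenses with both concavity and constraint qualifications.

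Our proofs borrow three ideas. Discarding unusable directions is the principle of facial reduction \citep{BW}. Obtaining a dual variable from Koml\'os' theorem and Fatou's lemma follows \citet{KS}. Convexifying linear systems by Lyapunov's theorem is classical \citep{Neustadt}, and \citet{AC} give a scalar version with a one-sided constraint. Under state constraints, relaxation usually relies on an inward-pointing condition \citep{FR}; see \citet{FM} and \citet{AKRa,AKRb} for further criteria and for gaps. Lemma \ref{lem:relax} replaces that condition by the inclusion $V\subseteq L$.

\section{The Integral Transformation Method with state constraints}\label{sec:method}

All functions in the data are Borel. Controls take values in a Euclidean space. They are Lebesgue measurable and are identified with Borel versions. We write $L^1_\rho$ for the functions integrable against $e^{-\rho t}dt$ on $\R_+$, and $\co$ for the convex hull.

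\subsection{One player: optimal control}

The state $x(t)\in\R^n$ follows
\[
x'(t)=A(t)x(t)+f(t,u(t)),\qquad x(0)=x_0,
\]
and the decision-maker maximizes
\[
J(u)=\int_0^\infty e^{-\rho t}\big[\ip{a(t)}{x(t)}-\delta(t,x(t))+h(t,u(t))\big]dt .
\]
Let $U(t)=\{u: l(t,u)\le 0\}$, and let $\omega(t,u)\in[0,\infty)$ be a function that encodes the integrability required of controls. A \emph{plan} is a control with $u(t)\in U(t)$ a.e.\ and $\int_0^\infty\omega(t,u(t))dt<\infty$. A plan is \emph{admissible} if $x(t)\in K(t)$ for all $t$ and $\delta(\cdot,x(\cdot))\in L^1_\rho$. \citet{BFG} take $\delta=0$ and $\omega=e^{-\rho t}(|u|+|h|)$.

\begin{Assumption}\label{as:basic}
\begin{enumerate}[(i)]
\item $A$ is locally integrable, with evolution operators $\Phi(t,s)$, and $\beta(t):=\int_t^\infty e^{-\rho(s-t)}|\Phi^*(s,t)a(s)|ds$ is finite for all $t$.
\item Along every plan, $f$ is locally integrable, and $h$ and $\beta|f|$ belong to $L^1_\rho$.
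\item Each $K(t)$ is closed and convex. The damage $\delta$ is nonnegative, convex in $x$, and bounded on bounded subsets of $\R_+\times\R^n$.
\end{enumerate}
\end{Assumption}

No regularity of $t\mapsto K(t)$ is required, and $K(t)$ may have empty interior. Set
\[
b(t)=\int_t^\infty e^{-\rho(s-t)}\Phi^*(s,t)a(s)ds,\qquad H(t,u)=\ip{b(t)}{f(t,u)}+h(t,u).
\]
Variation of constants and Fubini's theorem give the ITM identity\footnote{This is Proposition 2.2 of \citet{BFG}, who assume that $b$ is bounded and $f$ grows linearly. We use $\beta$ only to justify \eqref{eq:ITM} and to ensure that $H\in L^1_\rho$ along plans.}
\begin{equation}\label{eq:ITM}
J(u)=\ip{b(0)}{x_0}+\int_0^\infty e^{-\rho t}\big[H(t,u(t))-\delta(t,x(t))\big]dt .
\end{equation}

Let $\X$ be the set of state paths of admissible plans, and fix an admissible plan $\bar u$ with path $\bar x$. For $x\in\co\X$ put $\Delta x=x-\bar x$ and $\Delta f=(\Delta x)'-A\Delta x$. If $x$ is the path of $u$, then $\Delta f(t)=f(t,u(t))-f(t,\bar u(t))$. Choose a sequence $(\Delta f_j)$ that is $L^1_{loc}$-dense in $\{\Delta f:x\in\X\}$, and define
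\begin{align*}
L(t)&=\spn\{\Delta x(t):x\in\X\},\qquad V(t)=\spn\{\Delta f_j(t):j\ge1\},\\
R(t)&=\big\{w\in\R^n:\text{ there are }x\in\co\X\text{ and }\varepsilon>0\text{ such that}\\
&\hspace{2.4cm} x(s)\pm\varepsilon\Phi(s,t)w\in K(s)\text{ for all }s\ge0\text{ with }|s-t|<\varepsilon\big\}.
\end{align*}
Up to null sets, $V$ is the smallest measurable family of subspaces such that $\Delta f(t)\in V(t)$ a.e.\ for each $x\in\X$. The set $R(t)$ consists of the directions in which the constraint leaves some room. Averaging paths shows that it is a subspace. The \emph{effective actions} are
\[
U^e(t)=\{u\in U(t): f(t,u)-f(t,\bar u(t))\in V(t)\}.
\]
Every admissible plan is effective a.e. Up to null sets, $L$, $V$, $R$ and $U^e$ do not depend on the choice of $\bar u$.

\begin{Definition}[Shadow price]\label{def:price}
A Borel map $q:\R_+\to\R^n$ is a \emph{shadow price} along $\bar x$ if, for every $x\in\co\X$, the function $\ip{q}{\Delta f}$ is locally integrable, the function
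\begin{equation}\label{eq:S}
t\mapsto e^{-\rho t}\ip{q(t)}{\Delta x(t)}-\int_0^t e^{-\rho s}\big[\ip{q}{\Delta f}+\delta(s,x)-\delta(s,\bar x)\big]ds
\end{equation}
is nonincreasing, and $\liminf_{t\to\infty}e^{-\rho t}\ip{q(t)}{\Delta x(t)}\ge0$. It \emph{supports} $\bar u$ if, for a.e.\ $t$, the action $\bar u(t)$ solves the temporary problem
\begin{equation}\label{eq:temp}
\max_{u\in U^e(t)}\ \big[\ip{b(t)+q(t)}{f(t,u)}+h(t,u)\big].
\end{equation}
\end{Definition}

The monotonicity of \eqref{eq:S} expresses the adjoint equation and complementary slackness without differentiating $q$; compare \eqref{eq:m} below. If $\delta=0$, then $q=0$ is always a shadow price. This is the case used by \citet{BFG}.

\begin{Assumption}\label{as:main}
For a.e.\ $t$, at least one of the following holds:
\begin{enumerate}[(a)]
\item $V(t)\subseteq L(t)$;
\item $V(t)\subseteq R(t)$;
\item $U(t)$ is convex and, on $U(t)$, $f(t,\cdot)$ is affine, $h(t,\cdot)$ is concave and $\omega(t,\cdot)$ is convex.\footnote{If $h(t,u)\le h_0(t)+C|u|$ with $h_0\in L^1_\rho$, one may replace $|h|$ by its negative part in $\omega=e^{-\rho t}(|u|+|h|)$ without changing the set of plans. Then $\omega$ is convex whenever $h$ is concave.}
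\end{enumerate}
\end{Assumption}

\begin{Theorem}[Optimal control]\label{th:control}
Let Assumption \ref{as:basic} hold and let $\bar u$ be admissible.
\begin{enumerate}[(i)]
\item \emph{(Sufficiency)} If a shadow price supports $\bar u$, then $\bar u$ is optimal.
\item \emph{(Necessity)} If Assumption \ref{as:main} holds and $\bar u$ is optimal, then a shadow price $q$ supports $\bar u$.
\item \emph{(Form of the price)} In (ii), $q$ can be chosen to have locally bounded variation on the relatively open set $O=\{t:R(t)=\R^n\}$, and so that the measure $m(dt)=dq-(\rho-A^*)q\,dt$ satisfies
\begin{equation}\label{eq:m}
\ip{z(t)-\bar x(t)}{m(dt)}\le\big[\delta(t,z(t))-\delta(t,\bar x(t))\big]dt
\end{equation}
on every open interval $I\subseteq O$, for every continuous $z$ on $I$ with $z(t)\in K(t)$.
\item \emph{(Uniqueness)} If $q$ supports $\bar u$, then every optimal plan solves \eqref{eq:temp} for a.e.\ $t$. Thus the optimal plan is unique if \eqref{eq:temp} has a unique solution for a.e.\ $t$.
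\item \emph{(Unconstrained case)} If $K\equiv\R^n$ and $\delta=0$, then $\bar u$ is optimal if and only if $\bar u(t)$ maximizes $H(t,\cdot)$ over $U(t)$ for a.e.\ $t$.
\end{enumerate}
\end{Theorem}

By \eqref{eq:m}, the measure $m$ combines marginal damages with a multiplier of the constraint. If $[t,t']\subseteq O$ and $q$ is continuous at $t$ and $t'$, then
\begin{equation}\label{eq:q}
q(t)=e^{-\rho(t'-t)}\Phi^*(t',t)q(t')-\int_{(t,t']}e^{-\rho(s-t)}\Phi^*(s,t)\,m(ds).
\end{equation}
So $q$ is obtained from $-m$ by the transformation that produces $b$ from $a$.

\begin{proof}[Proof of (i) and (iv)]
We first introduce coordinates that are used in all proofs. Let $\Psi(t)=\Phi(t,0)$ and
\begin{gather*}
y=\Psi^{-1}\Delta x,\qquad p=e^{-\rho t}\Psi^*q,\qquad C(t)=\Psi(t)^{-1}\big(K(t)-\bar x(t)\big),\\
v(t,u)=\Psi(t)^{-1}\big[f(t,u)-f(t,\bar u(t))\big],\qquad r(t,u)=e^{-\rho t}\big[H(t,u)-H(t,\bar u(t))\big],\\
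d(t,y)=e^{-\rho t}\big[\delta(t,\bar x(t)+\Psi(t)y)-\delta(t,\bar x(t))\big].
\end{gather*}
Let $\Y$ be the image of $\X$. In these coordinates we keep the letters $L,V,R$ for the images of the three subspaces under $\Psi(t)^{-1}$. Note that $0\in C(t)$ and $d(t,0)=0$. Along a plan we have $y(t)=\int_0^tv$. Along an admissible plan, \eqref{eq:ITM} gives $J(u)-J(\bar u)=\int_0^\infty(r-d)$. The conditions of Definition \ref{def:price} become
\begin{align}
&r(t,u)+\ip{p(t)}{v(t,u)}\le0&&\text{for a.e.\ $t$ and all }u\in U^e(t),\label{P1}\\
&\ip{p(t)}{y(t)}-\ip{p(s)}{y(s)}\le\int_s^t\big[\ip{p}{y'}+d(\tau,y)\big]d\tau&&\text{for }s<t,\ y\in\co\Y,\label{P2}\\
&\liminf_{t\to\infty}\ip{p(t)}{y(t)}\ge0&&\text{for }y\in\co\Y.\label{P3}
\end{align}
The last two imply
\begin{equation}\label{P4}
\liminf_{t\to\infty}\int_0^t\big[\ip{p}{y'}+d(\tau,y)\big]d\tau\ge0\qquad\text{for }y\in\co\Y .
\end{equation}
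Let $u$ be admissible. Since $r-d=(r+\ip{p}{v})-(\ip{p}{v}+d)$, conditions \eqref{P4} and \eqref{P1} give
\[
J(u)-J(\bar u)\le\int_0^\infty\big(r+\ip{p}{v}\big)dt\le0 .
\]
This proves (i). If $u$ is optimal, the integrand vanishes a.e., which proves (iv).
\end{proof}

Parts (ii), (iii) and (v) are proved in the Appendix, as is the next result.

\begin{Proposition}\label{pr:classes}
Under Assumption \ref{as:basic}, Assumption \ref{as:main} holds in each of the following cases:
\begin{enumerate}[(1)]
\item $n=1$;
\item $K(t)\equiv K$, and the midpoint of any two distinct points of $K$ is interior to $K$;
\item $K(t)$ is defined by finitely many inequalities $\ip{c_k}{x}\le\kappa_k(t)$, where $\kappa_k$ is continuous and $c_k$ is an eigenvector of every $A^*(t)$;
\item for a.e.\ $t$ there is $x\in\co\X$, depending on $t$, such that $(t,x(t))$ is interior to the graph of $K$.
\end{enumerate}
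\end{Proposition}

Cases (1)--(3) place no condition on $f$, $l$, $h$ or $x_0$. Case (3) covers all box constraints with continuous bounds when $A$ is diagonal. The following remarks explain the form of the theorem. In their examples $a=0$, $\delta=0$, $\rho=1$ and $x_0=0$.

\begin{Remark}[Effective actions are needed]
Let $x'=u\in[0,1]$, $h=\sqrt u$, $\omega=0$ and $K(t)=(-\infty,e^{-t}]$. The only admissible plan is $\bar u=0$, and its path never touches the boundary. Yet $0$ does not maximize $qu+\sqrt u$ over $[0,1]$ for any $q\in\R$.

On the other hand, $U^e(t)=U(t)$ a.e.\ in any problem with $\delta=0$ in which some $\bar x\in\X$ and $\varepsilon>0$ satisfy $\bar x(t)+\Psi(t)w\in K(t)$ for all $t$ and all $|w|\le\varepsilon$. Otherwise Lemma \ref{lem:select} gives a plan that is ineffective on a non-null set $E$ and equals $\bar u$ elsewhere. Shrinking $E$ until $\int_E|v|\le\varepsilon$ makes this plan admissible, a contradiction.
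\end{Remark}

\begin{Remark}[Prices can be rough outside $O$]\label{rem:rough}
Let
\[
x_1'=u_1,\qquad x_2'=x_1-u_2,\qquad K=\{x_2=0\},\qquad U=\R^2,\qquad \omega=e^{-t}(u_1^2+|u_2|),
\]
and let $h=\xi(t)u_2-u_1^2/2$ with $\xi$ bounded and Borel. Condition (c) holds. Admissibility means $u_2=x_1$, so the optimum is $\bar u_1(t)=\int_t^\infty e^{t-s}\xi(s)ds$. The variations $\Delta f=(1,-t)$ and $\Delta f=(t,-t^2/2)$ show that $V=\R^2$ a.e. Since \eqref{eq:temp} is linear in $u_2$, it forces $q_2=\xi$ a.e. Hence, for suitable $\xi$, no supporting price has bounded variation on any interval.
\end{Remark}

\begin{Remark}[Convexity of $K$ is needed]
Let $x'=u\in\R$, $h=-e^tu^2$ and $\omega=u^2$, with the single constraint $|x(1)|\ge1$. The plan $\bar u=\one_{[0,1]}$ is optimal, and \eqref{P1} forces $p=2\bar u$ a.e. The admissible plan $-\bar u$ then violates \eqref{P4}.
\end{Remark}

\subsection{$N$ players: open-loop Nash equilibria}

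Now let $u=(u^1,\dots,u^N)$. Player $i$ has data $\rho_i,a^i,\delta^i,K^i,h^i,l^i,\omega^i$, and the last three may depend on the whole profile. Freezing $\bar u^{-i}(\cdot)$ gives player $i$ a control problem $\mathcal P^i(\bar u^{-i})$ of the above type, with its own $b^i$ and its own effective actions $U^{i,e}(t)$. A profile $\bar u$ is \emph{admissible} if each $\bar u^i$ is admissible for $\mathcal P^i(\bar u^{-i})$. It is an \emph{open-loop Nash equilibrium} if each $\bar u^i$ is optimal for that problem.\footnote{To require, as \citet{BFG} do, that a deviation respect the constraints of all players, give every player the set $\bigcap_jK^j$, the map $(l^1,\dots,l^N)$ and the function $\sum_j\omega^j$. The same control constraints must then be used in the temporary games.}

Given $\bar u$ and $q=(q^1,\dots,q^N)$, the \emph{priced temporary game} at date $t$ has action sets $U^{i,e}(t)$ and payoffs
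\[
\ip{b^i(t)+q^i(t)}{f(t,u)}+h^i(t,u).
\]
As in \citet{BFG}, let $\mathbf{NE}_t$ be the set of profiles $u$ at which each $u^i$ maximizes $\ip{b^i(t)}{f(t,u)}+h^i(t,u)$ subject to $l^i(t,u)\le0$.

\begin{Theorem}[Open-loop Nash equilibria]\label{th:game}
Let $\bar u$ be an admissible profile, and let each $\mathcal P^i(\bar u^{-i})$ satisfy Assumption \ref{as:basic}.
\begin{enumerate}[(i)]
\item \emph{(Sufficiency)} Suppose that each player has a shadow price $q^i$ along $\bar x$, and that $\bar u(t)$ is a Nash equilibrium of the priced temporary game for a.e.\ $t$. Then $\bar u$ is an open-loop Nash equilibrium.
\item \emph{(Necessity)} Suppose that $\bar u$ is an open-loop Nash equilibrium and that each $\mathcal P^i(\bar u^{-i})$ satisfies Assumption \ref{as:main}. Then shadow prices as in (i) exist, and they can be chosen as in Theorem \ref{th:control}(iii).
\item \emph{(Unconstrained case)} If $K^i\equiv\R^n$ and $\delta^i=0$ for all $i$, then $\bar u$ is an open-loop Nash equilibrium if and only if $\bar u(t)\in\mathbf{NE}_t$ for a.e.\ $t$.
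\end{enumerate}
\end{Theorem}

\begin{proof}
Apply Theorem \ref{th:control} to each $\mathcal P^i(\bar u^{-i})$ and take the union of the $N$ exceptional null sets.
\end{proof}

Part (iii) yields the necessity, uniqueness and existence statements of \citet[Theorem 2.9]{BFG} without semicontinuity or coercivity.

\begin{Remark}[Equilibria that need $q\ne0$]\label{rem:continuum}
Let $x'=-u^1-u^2$ with $x_0>0$ and $u^i>0$. Take $K^i=\R_+$, $\rho_i=a^i=1$, $\delta^i=0$, $h^i=\ln u^i$ and $\omega^i=e^{-t}(|u|+|h^i|)$. Then $b^i=1$ and $\mathbf{NE}_t=\{(1,1)\}$, which is not feasible forever. Choose any $\lambda_1,\lambda_2>0$ with $\sum_i\ln(1+1/\lambda_i)=x_0$. The plans $\bar u^i=1/(1+\lambda_ie^t)$ give $\bar x(t)\downarrow0$ and are supported by $q^i=\lambda_ie^t$. The game therefore has a continuum of equilibria.
\end{Remark}

\section{The exact scope of the equivalence}\label{sec:sharp}

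One would like to drop Assumption \ref{as:main} altogether. We now show that this is impossible, and that condition (a) is exactly what is needed when nothing is assumed about concavity. It suffices to consider one player's problem.

Fix $\rho,A,f,l,\omega,K,x_0$ such that Assumption \ref{as:basic} holds with $a$, $h$ and $\delta$ equal to zero, and such that some plan satisfies the state constraint. Call $(a,h,\delta)$ an \emph{objective} if Assumption \ref{as:basic} holds and $\delta(t,\cdot)=0$ for large $t$. The last requirement ensures that $\X$, $L$ and $V$ are the same for all objectives.

\begin{Theorem}[Exact condition]\label{th:sharp}
The following are equivalent:
\begin{enumerate}[(1)]
\item $V(t)\subseteq L(t)$ for a.e.\ $t$;
\item for every objective, every optimal plan is supported by a shadow price.
\end{enumerate}
If $\X$ is convex and (1) fails, then (2) fails already for an objective with $a=0$ and $\delta=0$. In that case there is an optimal plan which, on a non-null set of dates, does not solve \eqref{eq:temp} for any value of $q(t)$.
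\end{Theorem}

\begin{proof}
Theorem \ref{th:control}(ii) shows that (1) implies (2). For the converse, let $\Pi(t)$ be the orthogonal projection onto $L(t)^\perp$. We claim that there is a Borel matrix function $M$ such that
\begin{equation}\label{eq:M}
\Pi(t)y'(t)=M(t)y(t)\quad\text{a.e., for every }y\in\Y .
\end{equation}
The paths $y_j$ of the sequence defining $V$ are dense in $\Y$ for locally uniform convergence, so they span $L(t)$ for every $t$. Split $\R_+$ into countably many Borel pieces, on each of which a fixed finite subfamily is a basis of $L(t)$. On one piece, let $Y(t)$ be the matrix with these columns and $Y^+(t)$ its pseudo-inverse. The function $\alpha=Y^+y$ is locally absolutely continuous on the open set where the columns are independent. Since $y-Y\alpha$ vanishes on the piece, its derivative vanishes a.e.\ there. Thus $y'=Y'\alpha+Y\alpha'$, and $M=\Pi Y'Y^+$ works. Where $L=\{0\}$ we have $y'=0$ a.e., and we take $M=0$.

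Suppose that (1) fails. Then there is an admissible plan $u_*$, with path $y_*$, such that $w:=\Pi y_*'$ is nonzero on a bounded non-null set $E$. We may assume that $w$ and $M$ are bounded on $E$. Take $a=0$ and
\[
h=e^{\rho t}\one_E\,\big|\Pi v(t,u)-\tfrac12w\big|,\qquad \delta=e^{\rho t}\one_E\,\big|M\Psi^{-1}(x-\bar x)-\tfrac12w\big| .
\]
This is an objective. By \eqref{eq:M}, $J=0$ on all admissible plans, so $\bar u$ is optimal. Suppose that $p$ supports $\bar u$. Since $r(t,u_*(t))=0$, condition \eqref{P1} gives $\ip{p}{y_*'}\le0$ a.e. Moreover $d(t,y_*/2)=-\one_E|w|/2$ a.e. So \eqref{P4} fails for $y_*/2\in\co\Y$, and (2) is false.

Finally, suppose also that $\X$ is convex. Take as the new reference an admissible plan whose path is the midpoint of the two paths just used. Then there are admissible plans $u_\pm$ with opposite paths $\pm y_*$, and $\Pi y_*'\neq0$ on a non-null set. Choose $c$, $T$ and a non-null set $E\subseteq[0,T]$ on which $|M|\le c$ and $|y_*'|<c|\Pi y_*'|$. Shrink $E$ until its measure satisfies $c^2|E|<1$. Take $a=0$, $\delta=0$ and
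\[
e^{-\rho t}h(t,u)=r(t,u)=c\,\one_E|\Pi v(t,u)|-\one_{[0,T]}|v(t,u)| .
\]
By \eqref{eq:M}, every admissible plan has $|\Pi v|\le c\int_0^T|v|$ a.e.\ on $E$. Hence $\int r\le(c^2|E|-1)\int_0^T|v|\le0$, and the reference plan is optimal. For a.e.\ $t\in E$, the actions $u_\pm(t)$ are effective, have opposite values of $v$, and both have $r>0$. No vector $p(t)$ satisfies \eqref{P1} for both.
\end{proof}

In the system of Remark \ref{rem:rough}, $\X$ is convex, $V=\R^2$ a.e., and $L(t)=\R\times\{0\}$ for $t>0$. So case (1) of Proposition \ref{pr:classes} does not extend to $n=2$, and necessity can fail there even for payoffs that are linear in the state. Theorems \ref{th:control} and \ref{th:sharp} also show that if (a) or (b) holds at almost every date, then (a) holds at almost every date. Condition (b) is useful because it is easier to check.

\section{A climate model with a concentration cap}\label{sec:climate}

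\citet{BFG} use the carbon cycle of \citet{Golosov}. The GHG stock is $S=P+T$, where
\[
P'=\phi_LG(t,u),\qquad T'=-\phi T+(1-\phi_L)\phi_0G(t,u),
\]
with $\phi>0$ and $\phi_L,\phi_0\in(0,1)$. Here $G$ denotes net emissions, and $u$ collects consumption, inputs, abatement and transfers. Country $i$ maximizes
\[
\int_0^\infty e^{-\rho t}\big[h^i(t,u)-\gamma_iS-D_i(S)\big]dt
\]
subject to its resource constraints and to a cap $S(t)\le\kappa(t)$, with $\kappa$ continuous. The damage $D_i:\R\to\R_+$ is convex, nondecreasing and $C^1$. The cap and $D_i$ are additions to their model. Utilities, technologies and $G$ may be arbitrary Borel functions, so fixed costs and discrete technology choices are allowed. We take $\omega^i=e^{-\rho t}(|G|+|h^i|)$, so that Assumption \ref{as:basic} holds. Put
\[
g=\big(\phi_L,(1-\phi_L)\phi_0\big),\qquad \chi(s)=\phi_L+(1-\phi_L)\phi_0e^{-\phi s},\qquad \bar\chi=\frac{\phi_L}{\rho}+\frac{(1-\phi_L)\phi_0}{\rho+\phi}.
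\]

\begin{Corollary}
An admissible profile is an open-loop Nash equilibrium if and only if there are shadow prices $q^i$ such that, for a.e.\ $t$, the action of each country $i$ maximizes
\[
h^i(t,u)-\big(\gamma_i\bar\chi+\tau_i(t)\big)G(t,u),\qquad \tau_i:=-\ip{q^i}{g},
\]
over its effective actions.

Let $t_i\in[0,\infty]$ be the supremum of the dates up to which all admissible plans of country $i$ produce the same emissions a.e. The prices can be chosen so that, at continuity points $t<t'$ of $q^i$ in $(t_i,\infty)$,
\[
\tau_i(t)=\int_{(t,t']}e^{-\rho(s-t)}\chi(s-t)\big[D_i'(S(s))ds+\nu_i(ds)\big]-e^{-\rho(t'-t)}\ip{q^i(t')}{\Phi(t',t)g},
\]
where $\nu_i$ is a nonnegative measure carried by the dates at which $S=\kappa$.
\end{Corollary}

\begin{proof}
We check Assumption \ref{as:main} for country $i$. Before $t_i$ we have $V=\{0\}$ a.e. Let $t>t_i$, and take two admissible plans whose emissions differ on a non-null subset of $[0,t]$. At each date follow the one with lower emissions. Changes in the stock are given by $\Delta S(t)=\int_0^t\chi(t-s)\Delta G(s)ds$, and $\chi>0$. So the new stock never exceeds either of the old ones, and at date $t$ it is strictly below one of them. As $D_i$ is nondecreasing, the new plan is admissible. Its stock is strictly below the cap at $t$, so $R(t)=\R^2$. Since $\ip{b^i}{g}=-\gamma_i\bar\chi$, Theorem \ref{th:game} gives the equivalence.

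Now apply \eqref{eq:m} on $(t_i,\infty)$. The choice $z-\bar x=\pm(1,-1)$ shows that $m=(m_0,m_0)$ for a scalar measure $m_0$. Put $\nu_i=m_0-D_i'(S)dt$. Take $z-\bar x=(\varepsilon\zeta,0)$ with $\zeta\le\kappa-S$ continuous, and let $\varepsilon\downarrow0$. This gives $\zeta\nu_i\le0$. The choices $\zeta=-1$ and $\zeta=\kappa-S$ show that $\nu_i\ge0$ and that $\nu_i$ is carried by $\{S=\kappa\}$. The formula for $\tau_i$ follows from \eqref{eq:q}.
\end{proof}

Thus every equilibrium under the cap solves the temporary game of \citet{BFG}, restricted to effective actions, with a country-specific carbon charge $\tau_i(t)$. The restriction is void at almost every date at which the country could emit less than it does. Indeed, lowering emissions preserves admissibility, so Lemma \ref{lem:select} gives $V(t)=\R g$ at almost all such dates.

\section{Conclusions}\label{sec:conclusions}

The equivalence between a linear-state differential game and its temporary games survives binding convex state constraints and convex damages, once shadow prices are added and ineffective actions are removed. For concave problems it needs no constraint qualification. For arbitrary objectives it holds exactly when $V\subseteq L$ almost everywhere.

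Unlike $b^i$, the shadow prices depend on the equilibrium path and must be found together with it. Our results characterize open-loop equilibria under binding constraints, but they do not assert existence, and Remark \ref{rem:continuum} shows that uniqueness can fail. We have not treated Markov perfect equilibria.

\appendix

\section{Proofs}

We use the coordinates introduced in the proof of Theorem \ref{th:control}(i).

\subsection{Preliminaries}

\begin{Lemma}\label{lem:select}
Let $Z\subseteq\{(t,u):u\in U(t)\}$ be a Borel set whose projection on $\R_+$ is not null. Then there are a plan $u$ and a bounded non-null set $E$ such that $(t,u(t))\in Z$ on $E$ and $u=\bar u$ off $E$.
\end{Lemma}

\begin{proof}
By the Jankov--von Neumann theorem \citep[Proposition 7.49]{BeS}, the projection is Lebesgue measurable and $Z$ has a Lebesgue measurable selection $u$ over it. Restrict $u$ to a bounded non-null set on which $\omega(t,u(t))$ is bounded, and extend it by $\bar u$.
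\end{proof}

\begin{proof}[Proof of Theorem \ref{th:control}(v)]
All plans are admissible and $J(u)-J(\bar u)=\int r$. Sufficiency is immediate. For necessity, apply Lemma \ref{lem:select} to $\{(t,u):u\in U(t),\ r(t,u)>0\}$.
\end{proof}

We will use the standard fact that, in finite dimension, an absolutely convergent countable convex combination of points is also a finite convex combination of them.

\begin{Lemma}\label{lem:lyap}
Let $E$ be a bounded Borel set and let $g_0,g_1,\dots$ be integrable maps from $E$ to a Euclidean space. Let $\pi_j\ge0$ be Borel functions with $\sum_j\pi_j=1$ and $\int_E\sum_j\pi_j|g_j|<\infty$. For each $\varepsilon>0$ there is a Borel index function $\sigma$ on $E$ such that $g_\sigma$ is integrable,
\[
\int_Eg_\sigma=\int_E\sum_j\pi_jg_j,\qquad\text{and}\qquad \sup_t\Big|\int_{E\cap[0,t]}\Big(g_\sigma-\sum_j\pi_jg_j\Big)\Big|\le\varepsilon .
\]
\end{Lemma}

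\begin{proof}
We first obtain the equality for $\tilde g_j=(g_j,|g_j|)$. For finitely many functions this is Lyapunov's theorem in the form of \citet{DWW}. In general, for a.e.\ $t$ the vector $\sum_j\pi_j\tilde g_j(t)$ is a convex combination of $\tilde g_0(t),\dots,\tilde g_{k(t)}(t)$. Take $k(t)$ minimal and take the weights of least norm; both are Borel in $t$. Apply the finite case on each level set of $k(\cdot)$ and add the results. The last coordinate guarantees absolute convergence.

For the estimate, cut $E$ into finitely many consecutive pieces on each of which $\int\sum_j\pi_j|g_j|\le\varepsilon/2$, and apply the equality for $\tilde g_j$ on each piece.
\end{proof}

\subsubsection*{The subspaces $R(t)$}
Fix $t$ and average the paths associated with a basis of $R(t)$. This gives $z\in\co\Y$, $\varepsilon>0$ and a bounded, relatively open interval $I\ni t$ such that $z(s)+w\in C(s)$ whenever $s\in I$, $w\in R(t)$ and $|w|\le\varepsilon$. In particular $R(s)\supseteq R(t)$ on $I$, with equality when the dimensions agree. Apply Lindel\"of's theorem to each level set of $\dim R$. We obtain countably many quadruples $(I_\ell,R_\ell,z_\ell,\varepsilon_\ell)$, $\ell\ge1$, such that
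\begin{equation}\label{eq:room}
z_\ell(s)+w\in C(s)\qquad\text{for }s\in I_\ell,\ w\in R_\ell,\ |w|\le\varepsilon_\ell,
\end{equation}
and every $t$ lies in some $I_\ell$ with $R_\ell=R(t)$. The set $O$ is the union of the $I_\ell$ with $R_\ell=\R^n$.

\subsubsection*{A countable family of plans}
Call a plan \emph{effective} if it takes values in $U^e(t)$ a.e. By separability we can choose effective plans $u_1,u_2,\dots$ with the three properties below. We write $v_j,r_j,\omega_j,y_j,d_j$ for the corresponding functions of time, and $\A$ for the set of $j\ge1$ such that $u_j$ is admissible.
\begin{itemize}
\item The pairs $(v_j,r_j)$ are dense, in $L^1_{loc}\times L^1$, among those of all effective plans.
\item The triples $(v_j,r_j,d_j)$, $j\in\A$, are dense, in $L^1_{loc}\times L^1\times L^1$, among those of all admissible plans.
\item Each $z_\ell$ is a finite convex combination of the $y_j$, $j\in\A$.
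\end{itemize}
Then $L(t)=\spn\{y_j(t):j\in\A\}$ for all $t$, and we may take $V(t)=\spn\{v_j(t):j\in\A\}$. We also put $u_0=\bar u$.

Let $\mathcal C=C(\R_+;\R^n)$, with the topology of locally uniform convergence. Define
\[
\Lambda(z)=\int_0^\infty d(t,z(t))dt\quad\text{if }z(t)\in C(t)\text{ for all }t,\qquad \Lambda(z)=+\infty\quad\text{otherwise}.
\]
The integrand is bounded below by the integrable function $-e^{-\rho t}\delta(t,\bar x(t))$. So $\Lambda:\mathcal C\to(-\infty,+\infty]$ is convex, it is lower semicontinuous by Fatou's lemma, and $\Lambda(0)=0$. By Assumption \ref{as:basic}(iii), $d$ is uniformly Lipschitz in $y$ on bounded sets of $(t,y)$.

Let $\Theta_k$ be the set of measurable $\theta:\R_+\to\R^k_+$ with $\sum_j\theta_j\le1$. For $\theta\in\Theta_k$ put $y_\theta(t)=\int_0^t\sum_{j=1}^k\theta_jv_j$ and $r_\theta=\sum_{j=1}^k\theta_jr_j$.

\subsection{Mixing plans under the state constraint}

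\begin{Lemma}\label{lem:relax}
Under Assumptions \ref{as:basic} and \ref{as:main}, for all $k$ and all $\theta\in\Theta_k$,
\[
\int_0^\infty r_\theta\,dt-\Lambda(y_\theta)\le\sup\{J(u)-J(\bar u):u\text{ admissible}\}.
\]
\end{Lemma}

\begin{proof}
We may assume $\Lambda(y_\theta)<\infty$. Fix $\eta\in(0,1/2)$. Put $\gamma_j=0$ for $j\notin\A$, and choose $\gamma_j>0$ for $j\in\A$ so small that
\[
\sum_{j\in\A}\gamma_j\big(1+\|r_j\|_1+\|d_j\|_1+\|\omega_j\|_1+\|v_j\|_{L^1(0,j)}\big)\le\eta .
\]
By the Borel--Cantelli lemma we can also require $\sum_j\gamma_j|u_j(t)|<\infty$ a.e.

Let $Q$ be the set of sequences $\lambda$ with $|\lambda_j-\gamma_j|\le\gamma_j/2$ for all $j\ge1$. For $\lambda\in Q$ define the weights $\pi_j(t,\lambda)=(1-2\eta)\theta_j(t)+\lambda_j$ for $j\ge1$, where $\theta_j=0$ for $j>k$. Their sum is at most one, and we give the remaining weight $\pi_0$ to $u_0$. Let $\hat v,\hat r,\hat\omega$ be the averages of $v_j,r_j,\omega_j$ with these weights, and let
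\[
\hat y(t,\lambda)=(1-2\eta)y_\theta(t)+\sum_{j\in\A}\lambda_jy_j(t)=\int_0^t\hat v(s,\lambda)ds .
\]
By convexity $\hat y(t,\lambda)\in C(t)$. Uniformly in $\lambda\in Q$, the sum $\sum_j\pi_j(|v_j|+|r_j|)$ has a locally integrable majorant, $\hat\omega$ has an integrable majorant $\omega^*$, and
\begin{align*}
\hat r(t,\lambda)&\ge r_*(t):=(1-2\eta)r_\theta(t)-2\sum_{j\in\A}\gamma_j|r_j(t)|,\\
d(t,\hat y(t,\lambda))&\le d^*(t):=(1-2\eta)d(t,y_\theta(t))+2\sum_{j\in\A}\gamma_j|d_j(t)| .
\end{align*}
We construct an admissible plan $\tilde u$ with $J(\tilde u)-J(\bar u)\ge\int(r_*-d^*)-\eta$. The right side is at least $(1-2\eta)\big(\int r_\theta-\Lambda(y_\theta)\big)-3\eta$, so letting $\eta\downarrow0$ will finish the proof. We write $\tilde v,\tilde r,\tilde\omega$ for the values along $\tilde u$.

\smallskip
\emph{Step 1: the set $B=\{t:V(t)\subseteq L(t)\}$.} On $B$, the error caused by playing a pure action will be absorbed by changing the weights $\lambda$. Split $B$ into bounded Borel sets $B_1,B_2,\dots$ such that, on each of them, a fixed finite subfamily of $(y_j)_{j\in\A}$ is a basis of $L(t)$ and its matrix has a bounded pseudo-inverse $\Gamma(t)$. Regard $\Gamma(t)w$ as a finitely supported sequence, with $\Gamma=0$ where $L=\{0\}$. Then
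\begin{equation}\label{eq:Gamma}
\sum_j(\Gamma(t)w)_j\,y_j(t)=w\qquad\text{for }t\in B,\ w\in L(t).
\end{equation}
Let $B^\ell=B_1\cup\dots\cup B_\ell$ and $\lambda^0\equiv\gamma$. We define $\tilde u$ on $B_1,B_2,\dots$ in turn. Once it is defined on $B^\ell$, let $\lambda^\ell$ solve
\begin{equation}\label{eq:lambda}
\lambda'(t)=\one_{B^\ell}(t)\,\Gamma(t)\big[\tilde v(t)-\hat v(t,\lambda(t))\big],\qquad\lambda(0)=\gamma .
\end{equation}
Only finitely many coordinates move, and the equation is affine with integrable coefficients.

Suppose that $\lambda^{\ell-1}$ has been constructed with values in $Q$. Apply Lemma \ref{lem:lyap} on $B_\ell$ with weights $\pi_j(t,\lambda^{\ell-1}(t))$ and $g_j=(\Gamma v_j,v_j,r_j,\omega_j)$, and set $\tilde u=u_\sigma$ there. The difference $\xi=\lambda^\ell-\lambda^{\ell-1}$ satisfies
\[
\xi(t)=\int_{B_\ell\cap[0,t]}\Gamma\big[\tilde v-\hat v(s,\lambda^{\ell-1}(s))\big]ds-\int_{B^\ell\cap[0,t]}\Gamma\sum_j\xi_jv_j\,ds .
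\]
The first term can be made uniformly as small as we wish. The second involves finitely many coordinates, with integrable coefficients that do not depend on $\sigma$. By Gronwall's lemma we can therefore ensure $|\xi_j(t)|\le2^{-\ell-1}\gamma_j$ for all $j$ and $t$. Hence every $\lambda^\ell$ takes values in $Q$, and $\lambda^\ell(t)$ converges to some $\lambda(t)\in Q$.

On each $B_\ell$ we have $\int\tilde r\ge\int r_*$ and $\int\tilde\omega\le\int\omega^*$. So $\tilde u$, extended by $\bar u$ off $B$, is a plan, and $\one_B\tilde v$ is locally integrable. For a.e.\ $t\in B$ we have $\tilde v-\hat v\in V(t)\subseteq L(t)$. Thus \eqref{eq:Gamma} and \eqref{eq:lambda} give
\[
\frac{d}{dt}\hat y(t,\lambda^\ell(t))=\one_{B^\ell}\tilde v+(1-\one_{B^\ell})\,\hat v(t,\lambda^\ell(t)).
\]
Integrating and using dominated convergence, we obtain
\begin{equation}\label{eq:yo}
y^\circ(t):=\hat y(t,\lambda(t))=\int_0^t\big[\one_B\tilde v+(1-\one_B)\,\hat v(s,\lambda(s))\big]ds .
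\end{equation}
From now on, all weights and averages are evaluated at $\lambda(t)$.

\smallskip
\emph{Step 2: the set $F=\{t\notin B:V(t)\subseteq R(t)\}$.} Split $F$ into Borel sets $F_\ell\subseteq I_\ell$ on which $V(t)\subseteq R_\ell$. Apply Lemma \ref{lem:lyap} on $F_\ell$ with $g_j=(v_j,r_j,\omega_j)$, and set $\tilde u=u_\sigma$ there. The error
\[
e_\ell(t)=\int_{F_\ell\cap[0,t]}(\tilde v-\hat v)\,ds
\]
takes values in $R_\ell$, vanishes off $I_\ell$, and can be made uniformly small.

The path $z_\ell$ involves finitely many $y_j$, and each of these has weight at least $\gamma_j/2$ in $y^\circ$. So there is a constant $c_\ell\in(0,1)$ such that $y^\circ(t)\in c_\ell z_\ell(t)+(1-c_\ell)C(t)$ for all $t$. Choose $e_\ell$ so small that $2^\ell|e_\ell|\le\min(1,c_\ell\varepsilon_\ell)$ and
\begin{equation}\label{eq:derr}
\int_{I_\ell}\big|d(t,y^\circ+2^\ell e_\ell)-d(t,y^\circ)\big|dt\le\eta .
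\end{equation}
By \eqref{eq:room}, $y^\circ(t)+2^\ell e_\ell(t)\in C(t)$ for all $t$.

\smallskip
\emph{Step 3: the remaining dates.} Off $B\cup F$, condition (c) holds a.e. There we put $\tilde u=\sum_j\pi_ju_j$. Then $\tilde u(t)\in U(t)$, $\tilde v=\hat v$, $\tilde r\ge\hat r$ and $\tilde\omega\le\hat\omega$.

\smallskip
\emph{Step 4: conclusion.} The three steps give $\int\tilde\omega\le\int\omega^*$, so $\tilde u$ is a plan. They also give $\int\tilde r\ge\int r_*$. By \eqref{eq:yo}, the path of $\tilde u$ is
\[
\tilde y=y^\circ+\sum_{\ell\ge1}e_\ell=\sum_{\ell\ge1}2^{-\ell}\big(y^\circ+2^\ell e_\ell\big).
\]
Hence $\tilde y(t)\in C(t)$ for all $t$. Convexity of $d$ and \eqref{eq:derr} give $\int d(t,\tilde y)\le\int d^*+\eta$. So $\tilde u$ is admissible and has the required payoff.
\end{proof}

\subsection{Construction of the shadow price}

\begin{proof}[Proof of Theorem \ref{th:control}(ii) and (iii)]
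\emph{Step 1: approximate prices.} The set $\Theta_k$ is convex and weak* compact in $L^\infty$. The paths $y_\theta$ are equicontinuous on bounded intervals, so $\theta\mapsto(y_\theta,\int r_\theta)$ is continuous into $\mathcal C\times\R$. Since $\bar u$ is optimal, Lemma \ref{lem:relax} shows that the compact convex set
\[
\Big\{\Big(y_\theta,\int r_\theta-2^{-k}\Big):\theta\in\Theta_k\Big\}
\]
does not meet the closed convex epigraph of $\Lambda$. Separate the two sets strictly. They contain $(0,-2^{-k})$ and $(0,0)$ respectively, so the coefficient of the real coordinate is nonzero and can be normalized. The dual of $\mathcal C$ consists of the compactly supported $\R^n$-valued Radon measures. We obtain such a measure $\mu_k$ with
\begin{equation}\label{eq:sep}
\int r_\theta\,dt-\int\ip{y_\theta}{\mu_k}+\int\ip{z}{\mu_k}-\Lambda(z)\le2^{-k}\qquad\text{for }\theta\in\Theta_k,\ z\in\mathcal C .
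\end{equation}
Put $p_k(t)=-\mu_k((t,\infty))$. For locally absolutely continuous $y$ and $s<t$,
\begin{equation}\label{eq:parts}
\ip{p_k(t)}{y(t)}-\ip{p_k(s)}{y(s)}=\int_s^t\ip{p_k}{y'}d\tau+\int_{(s,t]}\ip{y}{\mu_k}.
\end{equation}
In particular $\int\ip{y}{\mu_k}=-\int\ip{p_k}{y'}$ if $y(0)=0$. Taking $z=0$ in \eqref{eq:sep} and maximizing over $\theta$ gives
\begin{equation}\label{eq:A}
\int_0^\infty\big(r_j+\ip{p_k}{v_j}\big)^+dt\le2^{-k}\qquad\text{for }j\le k .
\end{equation}
Next, let $z$ be a continuous selection of $C$ on a relatively open interval $I\subseteq\R_+$. For $\varphi\in C_c(I)$ with $0\le\varphi\le1$, convexity gives $\Lambda(\varphi z)\le\int\varphi\,d(t,z)dt$. Applying \eqref{eq:sep} to $\theta=0$ and $\varphi z$, we get
\begin{equation}\label{eq:B}
\big(\ip{z}{\mu_k}-d(t,z)dt\big)^+(I)\le2^{-k}.
\end{equation}

\emph{Step 2: bounds.} Fix $j\in\A$ and let $k\ge j$. The two finite measures
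\[
\big(r_j+\ip{p_k}{v_j}\big)dt\qquad\text{and}\qquad\ip{y_j}{\mu_k}-d_j\,dt
\]
have positive parts of mass at most $2^{-k}$. Their total masses add up to $\int(r_j-d_j)$, which does not depend on $k$. So their total variations are bounded in $k$. It follows that $\ip{p_k}{v_j}$ is bounded in $L^1$. By \eqref{eq:parts}, the functions $\ip{p_k}{y_j}$, which vanish at $0$, have uniformly bounded variation.

Suppose $R_\ell=\R^n$. For $\zeta\in C_c(I_\ell;\R^n)$ with $|\zeta|\le\varepsilon_\ell$, inequality \eqref{eq:sep} gives
\[
\int\ip{\zeta}{\mu_k}\le\Lambda(z_\ell+\zeta)+1-\int\ip{z_\ell}{\mu_k}.
\]
By \eqref{eq:room} and the previous paragraph, the right side is bounded uniformly in $k$ and $\zeta$. So the measures $|\mu_k|$ are uniformly bounded on compact subsets of $O$.

\smallskip
\emph{Step 3: the limit.} Pick a point $t_I$ in each component $I$ of $O$. By Helly's theorem and a diagonal argument, we pass to a subsequence with two properties. First, $\ip{p_k(t)}{y_j(t)}$ converges for all $t$ and all $j\in\A$. Second, on each component $I$, the functions $p_k-p_k(t_I)$ converge pointwise to a function $\psi_I$ of locally bounded variation.

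The theorem of \citet{Komlos} states that a bounded sequence in $L^1$ has a subsequence all of whose further subsequences have a.e.\ convergent Ces\`aro means. Apply it to $\ip{p_k}{v_j}$ for each $j\in\A$, and diagonalize again. From now on, $p_k$ and $\mu_k$ denote the Ces\`aro means of the resulting subsequence. The pointwise limits above are unchanged and \eqref{eq:parts} still holds. The left side of \eqref{eq:A} tends to zero for each $j$, and \eqref{eq:B} holds with $1/k$ in place of $2^{-k}$.

Redefine $V(t)=\{0\}$ on the exceptional null set, and let $W(t)=L(t)+V(t)$. Then $\ip{p_k(t)}{w}$ converges for every $t$ and every $w\in W(t)$. Let $p(t)$ be the limit of the orthogonal projection of $p_k(t)$ onto $W(t)$. The map $p$ is Borel and finite everywhere.

\smallskip
\emph{Step 4: the temporary problem.} By \eqref{eq:A} and Fatou's lemma, $r_j+\ip{p}{v_j}\le0$ a.e.\ for every $j$. By density, passing to a.e.\ convergent subsequences, we get
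\begin{equation}\label{eq:neg}
r+\ip{p}{v}\le0\quad\text{a.e., along every effective plan.}
\end{equation}
Lemma \ref{lem:select}, applied to $\{(t,u):u\in U^e(t),\ r+\ip{p}{v}>0\}$, now gives \eqref{P1}.

\smallskip
\emph{Step 5: slackness and transversality.} Let $(y,v,r)$ be a finite convex combination of the $(y_j,v_j,r_j)$, $j\in\A$. By \eqref{eq:parts} and \eqref{eq:B},
\begin{equation}\label{eq:pre}
\ip{p_k(t)}{y(t)}-\ip{p_k(s)}{y(s)}\le\int_s^t\big[\ip{p_k}{v}+d(\tau,y)\big]d\tau+\frac1k .
\end{equation}
The positive part of $r+\ip{p_k}{v}$ tends to zero in $L^1$. Fatou's lemma, applied to the negative part, gives $\limsup_k\int_s^t\ip{p_k}{v}\le\int_s^t\ip{p}{v}$. Hence \eqref{P2} holds for $y$.

For a general $y\in\co\Y$, approximate each of the admissible plans involved by plans $u_j$, $j\in\A$, with convergence also a.e. The paths converge locally uniformly, so the left side of \eqref{P2} and the integral of $d$ converge. By \eqref{eq:neg}, Fatou's lemma applies as before and gives \eqref{P2} for $y$. Together, \eqref{P2} and \eqref{eq:neg} show that $\ip{p}{y'}$ is locally integrable.

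Next take $y=y_j$ in \eqref{eq:pre} and let $t\to\infty$, recalling that $p_k$ has compact support. Then let $k\to\infty$ and use \eqref{eq:A}. We obtain
\[
\ip{p(s)}{y_j(s)}\ge\int_s^\infty(r_j-d_j)\,d\tau\qquad\text{for all }s\ge0 .
\]
By density, this holds for every admissible plan. The right side tends to zero as $s\to\infty$. So \eqref{P3} holds on $\Y$, and by linearity on $\co\Y$. This proves (ii).

\smallskip
\emph{Step 6: the form of the price.} Let $I$ be a component of $O$. The sequence $\ip{p_k(t_I)}{w}$ converges whenever $w\in W(t)$ for some $t\in I$, and hence for all $w$ in the span of these subspaces. Represent the limit on that span by a vector $c_I$. Then
\[
\ip{\psi_I(t)+c_I}{w}=\ip{p(t)}{w}\qquad\text{for }t\in I,\ w\in W(t).
\]
Conditions \eqref{P1}--\eqref{P3} involve only such pairings, so we may replace $p$ by $\psi_I+c_I$ on $I$. By dominated convergence and Step 2, $\mu_k\to dp$ vaguely on the interior of $I$. Passing to the limit in \eqref{eq:B} gives $\ip{z}{dp}\le d(t,z)dt$ for every continuous selection $z$ of $C$ on an open subinterval. Since $dp=e^{-\rho t}\Psi^*m$, this is \eqref{eq:m}.
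\end{proof}

\subsection{Verification of the hypothesis}

\begin{proof}[Proof of Proposition \ref{pr:classes}]
The derivative of an absolutely continuous function vanishes a.e.\ on its zero set. So $V=\{0\}$ a.e.\ on the set where $L=\{0\}$.

(1) At all other dates $L(t)=\R$, so (a) holds.

(2) If $L(t)\neq\{0\}$, two admissible paths differ at $t$. Their midpoint is interior to $K$ near $t$, so $R(t)=\R^n$.

(3) Write $A^*(t)c_k=\alpha_k(t)c_k$. Then $\Psi^*(t)c_k=e^{\int_0^t\alpha_k}c_k$. So $C(t)$ is defined by inequalities $\ip{c_k}{y}\le\tilde\kappa_k(t)$ with $\tilde\kappa_k$ continuous. Let $\mathcal I(t)$ be the set of $k$ for which equality holds at $t$ for all $y\in\Y$. Since $0\in\Y$, we have $\ip{c_k}{y(t)}=0$ for all $k\in\mathcal I(t)$ and $y\in\Y$. Therefore, for a.e.\ $t$, the subspace $V(t)$ is orthogonal to all $c_k$ with $k\in\mathcal I(t)$. By averaging, some $z\in\co\Y$ satisfies all the other inequalities strictly at $t$, and hence near $t$. So every vector orthogonal to those $c_k$ lies in $R(t)$, and (b) holds.

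(4) By continuity of $x$, $R(t)=\R^n$ for a.e.\ $t$.
\end{proof}

\end{document}
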